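# Exactly Magic Trapping of Many Rotational States of Ultracold Polar ⁸⁷Rb¹³³Cs Molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show theoretically that the differential AC Stark shifts between any number of rotational levels of a polar molecule can be canceled at once. Present magic-wavelength traps achieve this exactly for only two levels. We add one weak laser tone in each gap between the rotational lines of a narrow optical band, and give explicit formulas for the frequencies and powers. For $n$ spin-stretched states, $n$ tones equalize both the polarizabilities and their derivatives with respect to laser frequency. We prove that this spectrum minimizes the worst-case resonant photon scattering among all spectra that give the same common polarizability. For the eleven lowest levels of ⁸⁷Rb¹³³Cs, the scattering is at most 23% above that of the existing two-level trap. A related spectrum removes the anisotropic polarizability of all the rotational levels up to a chosen one.

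---

The rotational levels of an ultracold polar molecule form a long ladder of stable states connected by microwave transitions. The ladder can serve as a qudit [1] or as a synthetic lattice dimension [2], provided that the trap shifts all its levels equally. Optical traps generally do not, because the molecular polarizability is anisotropic. Gregory *et al.* [3] characterized the anisotropy of ⁸⁷Rb¹³³Cs at 1550 nm and found that it mixes the hyperfine states, producing many avoided crossings as the intensity varies. They proposed working at the turning point of a crossing, which protects one transition near one intensity.

Better protection comes from a *magic* polarization [4–6] or a magic wavelength near the narrow X¹Σ⁺–b³Π₀ band [7,8]. The latter has given second-scale coherence between two levels of RbCs [9,10]. Hepworth *et al.* [11] found that each pair of levels has its own magic frequency. At a compromise frequency they obtained second-scale coherence among three levels, and predicted about 0.9 s for $N=0$ to 10 with 0.1% intensity noise. The eight-site synthetic lattice of Raghuram *et al.* [12] requires the same compromise. For atoms, Kaplan *et al.* [13] canceled a hyperfine light shift with a weak beam tuned between two lines, and we build on that idea. Ringbauer *et al.* [14] noted that several tones can in principle compensate the shifts of a trapped-ion qudit, and bichromatic tweezers have been proposed for Sr qudits [15].

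In this letter, we construct trap spectra that are exactly magic for any number of rotational levels. Here magic means that the polarizabilities are equal, so that the entire differential shift linear in intensity vanishes. We first show that light on the blue side of the band, where present traps operate, cannot do this for three stretched states. We then solve the problem with weak tones inside the band. The solution with the least scattering turns out to be insensitive to laser frequency as well. Our numerical values follow from the formulas by direct arithmetic, using published constants.

Light of intensity $I$ and frequency $f$ shifts a level by $-\alpha I$, which we express in frequency units. We consider linear polarization at an angle $\beta$ to the magnetic field. Let $N$ be the rotational angular momentum and $M$ its projection on the polarization axis. The coupling to b³Π₀ is proportional to $\cos\theta$, where $\theta$ is the angle between the polarization and the internuclear axis. It conserves $M$ and connects $N$ to excited levels $J=N\pm1$. We label these R and P lines by $m=N+1$ and $m=-N$ respectively. Their frequencies and strengths $|\langle J,M|\cos\theta|N,M\rangle|^2$ are

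$$
\nu_m=\nu_0+(B'+B)m+(B'-B)m^2,\qquad A_m=\frac{m^2-M^2}{4m^2-1}, \tag{1}
$$

where $B$ and $B'$ are the ground and excited rotational constants.

Following refs. [8,11], we use second-order perturbation theory. We treat the nearest vibrational band explicitly and all other transitions as a constant background, so that

$$
\alpha_{NM}(f)=\alpha_\perp+\alpha_a\sum_{m=N+1,\,-N}A_m\left(1-\frac{\Delta}{f-\nu_m}\right). \tag{2}
$$

Here $\alpha_a>0$ is the background value of $\alpha_\parallel-\alpha_\perp$, and $\Delta>0$ is the detuning at which a line cancels it. Far from the band, Eq. (2) reduces to the form $\alpha_\perp+\alpha_a\langle\cos^2\theta\rangle$ of ref. [3]. We neglect the 14 kHz natural linewidth [11], and return below to the hyperfine structure of the lines.

Now let the beam contain tones $f_j$ that share one spatial mode and carry fractions $p_j>0$ of the intensity. Cross terms between tones average to zero, provided that no beat frequency is resonant with a Raman transition. Writing $\langle\cdot\rangle$ for an average with weights $p_j$, we have

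$$
\alpha_{NM}=\alpha_\perp+\alpha_a\sum_m A_m\,[1-\Delta F(\nu_m)],\qquad F(\nu)=\left\langle\frac{1}{f-\nu}\right\rangle. \tag{3}
$$

Resonant photon scattering is set by the population admixed into b³Π₀. This population is $(I\alpha_a/3\Delta)\,S$, where

$$
S=3\Delta^2\sum_m A_mF'(\nu_m). \tag{4}
$$

The normalization gives $S=1$ for $N=0$ and a single tone at detuning $\Delta$. The same quantity controls the sensitivity to laser frequency: shifting all the tones by $\zeta$ changes $\alpha_{NM}$ by $(\alpha_a/3\Delta)S\zeta$ to first order.

The spin-stretched states are of particular interest. They have $M_N=N$ along the magnetic field and maximal nuclear spin projections. For $\beta=0$ the total projection $M_F$ is conserved [3], and no other state of the same $N$ has the same $M_F$, so these states have no avoided crossings. They couple only to the R lines, with $A_m=1/(2m+1)$. The stretched states $N=0,\dots,n-1$ therefore share a polarizability $\alpha_\perp-\kappa\alpha_a$ if and only if

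$$
\Delta F(\nu_m)=g_m\equiv1+\kappa(2m+1) \tag{5}
$$

for $m=1,\dots,n$. The constant $\kappa$ may be chosen freely.

Equation (5) explains the limitation of present traps. If all the tones lie above the lines, $F'$ and $F''$ are positive across the band. For $B'>B$, as in RbCs,

$$
\frac{d^2F(\nu_m)}{dm^2}=F''\left(\frac{d\nu_m}{dm}\right)^2+2(B'-B)F'>0 .
$$

A strictly convex function meets the straight line $g_m/\Delta$ at most twice. Thus *no spectrum lying entirely to the blue of the lines is magic for three stretched states at $\beta=0$*, however many tones it contains.

We now solve Eq. (5) for an arbitrary set of $n$ distinct lines. Line $m$ alone would be satisfied by a single tone at $\mu_m=\nu_m+D_m$, where $D_m=\Delta/g_m$. We define $T_{mm}=1$ and, for $k\ne m$,

$$
T_{mk}=\frac{\mu_m-\mu_k}{\nu_m-\nu_k}
=1-\frac{2\kappa\Delta}{g_mg_k\,[B'+B+(B'-B)(m+k)]}. \tag{6}
$$

We call $\kappa$ *admissible* if all the $g_m$ and $T_{mk}$ are positive. The value $\kappa=0$ is always admissible. For any positive numbers $b_m$, let

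$$
\Phi(f)=\sum_m b_m\frac{\mu_m-f}{f-\nu_m},\qquad X(f)=\sum_m\frac{b_m}{f-\nu_m}. \tag{7}
$$

*For every admissible $\kappa$, the equations*

$$
\Phi(f_j)=0,\qquad p_j=-\frac{X(f_j)}{\Phi'(f_j)} \tag{8}
$$

*define $n$ tones, one in each gap between the lines and one above them. The $p_j$ are positive and sum to one. The spectrum satisfies Eq. (5) on every line, and*

$$
D_m^2F'(\nu_m)=\frac{1}{b_m}\sum_kT_{mk}b_k. \tag{9}
$$

This is an instance of Löwner's interpolation problem [16], written in barycentric form [17], but it has a short direct proof. Since $\Phi=\sum_m b_m[D_m/(f-\nu_m)-1]$, it decreases strictly between its poles. It runs from $+\infty$ to $-\infty$ across each gap, and from $+\infty$ to $-\sum_m b_m$ above the highest line. This gives $n$ simple roots. There are no others, because the numerator of $\Phi$ has degree $n$.

The ratio $X(\nu)/\Phi(\nu)$ is regular at each $\nu_m$, where it equals $1/D_m$. Its only poles are at the $f_j$, with residues $-p_j$, and it behaves as $-1/\nu$ at infinity. Its partial-fraction expansion is therefore $\sum_jp_j/(f_j-\nu)$, with $\sum_jp_j=1$. Hence $F=X/\Phi$, and Eq. (5) holds.

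The powers are positive if $X(f_j)>0$. This is immediate for the tone above the band. For a tone in a gap, let $\nu_l$ be the next line above it. The equation $\Phi(f_j)=0$ rearranges to

$$
(\mu_l-f_j)\,X(f_j)=\sum_{m\ne l}b_m\frac{\mu_l-\mu_m}{f_j-\nu_m}.
$$

Every term on the right is positive, because admissibility puts the $\mu_m$ in the same order as the $\nu_m$. Also $\mu_l>\nu_l>f_j$, so $X(f_j)>0$.

Finally, put $\nu=\nu_m+x$ and expand $X=b_m/x+X_0+O(x)$ and $\Phi=b_mD_m/x+\Phi_0+O(x)$. Then

$$
b_mD_m^2F'(\nu_m)=D_mX_0-\Phi_0=\sum_kb_k+\sum_{k\ne m}b_k\frac{D_m-D_k}{\nu_m-\nu_k}.
$$

The last fraction equals $T_{mk}-1$, which proves Eq. (9).

The freedom in the $b_m$ can now be used to reduce scattering. For the stretched state $N=m-1$, Eqs. (4) and (9) give

$$
S_m=w_mD_m^2F'(\nu_m)=\frac{w_m}{b_m}\sum_kT_{mk}b_k,\qquad w_m=\frac{3g_m^2}{2m+1}. \tag{10}
$$

By Perron's theorem, a matrix with strictly positive entries has an eigenvector with strictly positive entries [18]. We take $b$ to be this eigenvector of the matrix $w_mT_{mk}$, and call its eigenvalue $\lambda$. Then $S_m=\lambda$ for every level. *The trap is doubly magic: the $n$ polarizabilities are equal, and remain equal to first order under a common drift of the laser frequencies. Moreover, every other spectrum that satisfies Eq. (5) with the same $\kappa$ has $\max_mS_m>\lambda$.*

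To prove the last statement, consider any spectrum satisfying Eq. (5), with any number of tones. The functions $u_m(f)=D_m/(f-\nu_m)-1$ then have zero mean. For $k\neq m$, partial fractions give

$$
\langle u_mu_k\rangle=D_mD_k\frac{F(\nu_m)-F(\nu_k)}{\nu_m-\nu_k}-1=-T_{mk},
$$

while $\langle u_m^2\rangle=S_m/w_m-1$. Since $\Phi=\sum_mb_mu_m$ and $\sum_kT_{mk}b_k=\lambda b_m/w_m$,

$$
0\le\langle\Phi^2\rangle=\sum_m\frac{b_m^2}{w_m}\,(S_m-\lambda). \tag{11}
$$

If no $S_m$ exceeds $\lambda$, then $\langle\Phi^2\rangle=0$ and every tone is a root of $\Phi$. The difference between this $F$ and $X/\Phi$ then has a numerator of degree below $n$ that vanishes on $n$ lines. The two spectra therefore coincide.

For $\kappa=0$, all the $T_{mk}$ equal one, and the solution is

$$
b_m\propto\frac{1}{2m+1},\qquad \lambda=\sum_{m=1}^n\frac{3}{2m+1}\le\frac32\ln(n+1). \tag{12}
$$

The inequality follows from $\ln(1+1/m)\ge2/(2m+1)$. Any number of levels can thus be made doubly magic, at a cost in scattering that grows at most logarithmically. A positive $\kappa$ lowers the cost considerably for ladders of practical length.

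For ⁸⁷Rb¹³³Cs we take $B=490$ MHz, $B'=517$ MHz and $\Delta=187$ GHz. These values place R(0) and R(1) at 2014 and 3102 MHz above P(1), within the measured hyperfine multiplets [19]. A single tone is magic for $N=0$ and 1 when $T_{12}=0$. This gives $\kappa=0.00298$, $S_1=1.02$ and the observed detuning of 185.3 GHz [11]. The magic frequency for $N=1$ and 2 comes out 0.17 GHz lower, consistent with the observed window of about 0.2 GHz.

The measured frequency sensitivity of the $N=0\to1$ transition is 98 mHz MHz⁻¹ (kW cm⁻²)⁻¹ [11]. It fixes $I\alpha_a/\Delta=3.4\times10^{-6}$ at the experimental intensity of 4.6 kW cm⁻², which we use throughout. With a single blue tone, Eq. (2) gives the smallest spread of shifts when the two ends of the ladder are matched. The remaining spread is 23 Hz for $N=0$ to 2 and 0.31 kHz for $N=0$ to 10.

Table I gives a spectrum that removes the spread for $N=0$ to 2. We choose $\kappa=0.0027$, for which $T_{12}=0.0916$, $T_{13}=0.1183$ and $T_{23}=0.1437$. The positive eigenvector is $b\propto(1,\,0.1539,\,0.1044)$, with $\lambda=1.043$. Two tones that together carry $1.5\times10^{-6}$ of the power thus make the spin-1 system of ref. [11] doubly magic. The largest scattering rate rises by less than 3%.

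**Table I.** Doubly magic spectrum for the stretched states $N=0,1,2$, from Eq. (8). Frequencies are measured from R(0), so the three lines lie at 0, 1088 and 2230 MHz. The digits shown allow Eqs. (5) and (10) to be checked, and exceed the accuracy of the molecular constants.

| Tone | Frequency (MHz) | Fraction of power |
|---|---|---|
| 1 | 932.7 | $4.64\times10^{-7}$ |
| 2 | 2066.9 | $1.053\times10^{-6}$ |
| 3 | 185 531.8 | remainder |

For $N=0$ to 10 we choose $\kappa=0.0029$. This is admissible, because the smallest element is $T_{12}=0.026$. With $s=m+k$, we have $g_mg_k\le[1+\kappa(s+1)]^2$, so for $m\ne k$

$$
T_{mk}\le1-\frac{1084.6}{(1.0029+0.0029s)^2(1007+27s)}\le0.024\,(s-1).
$$

The second inequality holds because the middle expression is concave in $s$. It lies below its tangent at $s=8$, which is $0.1577+0.0234(s-8)$.

Take the trial vector $b=(90,25,17,14,12,11,11,10,10,10,10)$, for which $\sum_kb_k=220$ and $\sum_k(k-1)b_k=610$. Equation (10) gives

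$$
S_m\le w_m\left[1-0.024(2m-1)+\frac{5.28m+14.64}{b_m}\right].
$$

For $m=1,\dots,11$, the right-hand side is at most 1.22, 1.20, 1.20, 1.19, 1.23, 1.23, 1.18, 1.23, 1.20, 1.18 and 1.16. The doubly magic spectrum is optimal, so it has

$$
\lambda\le1.23\qquad(N=0\text{ to }10). \tag{13}
$$

Each of its ten weak tones lies within 0.79 GHz of a line. The bound $p_j\le(f_j-\nu_m)^2F'(\nu_m)$ then shows that each carries less than $2\times10^{-4}$ of the power.

No choice of $\kappa$, admissible or not, can bring the largest $S_m$ below one. To see this, put $y_m=\Delta/(f-\nu_m)$ and suppose that $S_1,S_2<1$, so that $\langle y_1^2\rangle<1$ and $\langle y_2^2\rangle<5/3$. Equation (5) gives $\langle y_m\rangle=g_m$ and $\langle y_1y_2\rangle=2\kappa\Delta/(\nu_2-\nu_1)$. The inequality $g_1^2\le\langle y_1^2\rangle$ forces $\kappa<0$, and the Cauchy–Schwarz inequality for $\langle y_1y_2\rangle$ forces $|\kappa|<0.004$. We would then have

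$$
3.8<(g_1+g_2)^2\le\langle(y_1+y_2)^2\rangle<8/3,
$$

which is impossible. The eleven-level trap is therefore within 23% of the limit that applies even to the lowest two levels alone.

The construction also extends beyond the stretched states. The line strengths in Eq. (1) obey

$$
\sum_{m=N+1,\,-N}(2m+1)A_m=\frac{[(N+1)^2-M^2]-[N^2-M^2]}{2N+1}=1. \tag{14}
$$

Suppose that we apply Eq. (8) to all the P and R lines with $N\le N_{\max}$. Equations (3), (5) and (14) then give $\alpha_{NM}=\alpha_\perp-\kappa\alpha_a$ for all these $N$ and every $M$. *With $2N_{\max}+1$ tones, all $(N_{\max}+1)^2$ rotational states have the same polarizability, for every angle $\beta$.* The AC Stark term is a multiple of the identity and commutes with the hyperfine and Zeeman interactions, so the avoided crossings of ref. [3] do not arise. For $N_{\max}=1$, equal $b_m$ and $\kappa=0.0027$, Eq. (9) gives $\Delta^2F'(\nu_m)<1.16$ on all three lines, compared with about 1 for a single tone.

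Real molecules depart from Eq. (2) through other vibrational bands and the hyperfine structure of b³Π₀. For the stretched states at $\beta=0$, these effects only modify the functions $\alpha_{NN}(f)$. *Both magic conditions can still be met exactly, provided that the modifications and their first two derivatives are small enough near the tones.*

To show this, regard the normalization and the two sets of conditions as $2n+1$ equations for the $f_j$, the $p_j$ and $\lambda$. A null vector of their Jacobian satisfies $\sum_j\delta p_j=0$, $\delta F(\nu_m)=0$ and $\delta S_m=\delta\lambda$. With the function $\Phi$ held fixed, $\langle\Phi^2\rangle$ has zero first variation because $\Phi(f_j)=0$. The calculation leading to Eq. (11) gives this variation as $\delta\lambda\sum_mb_m^2/w_m$, so $\delta\lambda=0$. The rational function $\delta F$ then has $n$ double zeros and a numerator of degree at most $2n-1$. It vanishes identically, which forces $\delta p_j=\delta f_j=0$. The Jacobian is thus invertible, and the implicit function theorem gives a nearby solution with positive powers.

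We have not evaluated these adjustments for RbCs, but expect them to be modest. The relevant hyperfine components of R(0) and R(1) span 15 and 12 MHz, about a tenth of the smallest detuning in Table I, and the next band lies 1.5 THz higher [19]. The persistence argument does not cover the states that are not stretched. For these, the excited-state hyperfine structure leaves shifts that depend on nuclear spin, which we estimate at tens of Hz for $N\le1$.

Two other effects will matter in an experiment. The first is shifts of higher order in intensity. If the strong tone displaces the optical lines by about $I\alpha_a\approx0.6$ MHz, an excited population of $10^{-6}$ implies shifts of order 1 Hz; this is an estimate rather than a bound. The second is error in the power ratio. A fractional error $\epsilon$ common to the weak tones leaves $\epsilon$ times the spread due to the strong tone alone, which is 0.15 kHz for Table I. Control at the 0.1% level, as achieved for atoms [13], would leave 0.15 Hz in place of 23 Hz. Fluctuations of the ratio enter at first order, however. The gain should therefore be largest when dephasing is dominated by spatial variations of intensity, as in thermal gases and extended lattices.

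In summary, we have constructed optical traps in which any number of stretched rotational states have exactly the same polarizability and the same first-order response to laser frequency. Each spectrum follows from one positive eigenvector and the roots of one equation, and is the unique minimizer of the worst-case resonant scattering at its common polarizability. For ⁸⁷Rb¹³³Cs, the exact magic condition extends from two levels to eleven with at most 23% more scattering in the worst-affected level. This removes the compromise between transitions that single-frequency traps impose on molecular qudits and synthetic dimensions.

---

[1] R. Sawant *et al.*, New J. Phys. **22**, 013027 (2020).

[2] B. Sundar, B. Gadway, and K. R. A. Hazzard, Sci. Rep. **8**, 3422 (2018).

[3] P. D. Gregory, J. A. Blackmore, J. Aldegunde, J. M. Hutson, and S. L. Cornish, Phys. Rev. A **96**, 021402(R) (2017); arXiv:1708.00719.

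[4] S. Kotochigova and D. DeMille, Phys. Rev. A **82**, 063421 (2010); B. Neyenhuis *et al.*, Phys. Rev. Lett. **109**, 230403 (2012).

[5] F. Seeßelberg *et al.*, Phys. Rev. Lett. **121**, 253401 (2018).

[6] A. J. Park *et al.*, Phys. Rev. Lett. **131**, 183401 (2023).

[7] R. Bause *et al.*, Phys. Rev. Lett. **125**, 023201 (2020).

[8] Q. Guan, S. L. Cornish, and S. Kotochigova, Phys. Rev. A **103**, 043311 (2021).

[9] P. D. Gregory *et al.*, Nat. Phys. **20**, 415 (2024).

[10] D. K. Ruttley, T. R. Hepworth, A. Guttridge, and S. L. Cornish, Nature **637**, 827 (2025).

[11] T. R. Hepworth, D. K. Ruttley, F. von Gierke, P. D. Gregory, A. Guttridge, and S. L. Cornish, arXiv:2412.15088.

[12] A. P. Raghuram *et al.*, arXiv:2604.00745.

[13] A. Kaplan, M. F. Andersen, and N. Davidson, Phys. Rev. A **66**, 045401 (2002); A. Kaplan, M. F. Andersen, T. Grünzweig, and N. Davidson, arXiv:physics/0409146.

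[14] M. Ringbauer *et al.*, Nat. Phys. **18**, 1053 (2022); arXiv:2109.06903.

[15] E. A. Segura Carrillo, E. J. Meier, and M. J. Martin, arXiv:2601.16328.

[16] K. Löwner, Math. Z. **38**, 177 (1934); J. Agler and N. J. Young, arXiv:0905.4759. Equation (11) is a form of the Pick-matrix positivity used in this theory.

[17] A. C. Antoulas and B. D. O. Anderson, IMA J. Math. Control Inf. **3**, 61 (1986).

[18] R. A. Horn and C. R. Johnson, *Matrix Analysis*, 2nd ed. (Cambridge University Press, 2013), Sec. 8.2.

[19] A. Das *et al.*, arXiv:2510.24660.
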